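# A Three-Loop Cosmological Constant from Partial Supersymmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgess, Myers and Quevedo proposed that partial supersymmetry breaking could suppress the cosmological constant $\lambda$ relative to the supermultiplet splitting $\delta m$. They estimated that the observationally interesting ratio $\lambda/\delta m^4\sim(\delta m/M_p)^4$ would need at least seven branes, and gave no model. We obtain this suppression in an explicit four-dimensional type II string background, including all gravitational loops and all low-energy modes. Supersymmetry is broken by two duality twists on a large two-torus, each of which preserves part of it. We show that the one- and two-loop vacuum energies both vanish to all orders in the inverse radii. We also compute the three-loop term for an elongated torus, finding $\lambda\simeq-1.0\times10^{-3}\,m_1m_2^7/M_p^4$, where $m_1\gg m_2$ are gravitino masses. The background does not contain the Standard Model.

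## I. Introduction

A theory whose supermultiplets are split by $\delta m$ normally has a vacuum energy density of order $\delta m^4$. For $\delta m$ near a TeV this exceeds the observed value by about sixty orders of magnitude [1]. The missing factor is close to $(\delta m/M_p)^4$, the cost of two additional gravitational loops.

Burgess, Myers and Quevedo (BMQ) [2] suggested a source for such powers. Suppose that each of several branes breaks part of an extended supersymmetry, and that $B$ of them are needed to break all of it. A vacuum graph must then involve all $B$ branes. For tensionless branes their dimensional estimate is

$$
\frac{\lambda}{\delta m^4}\sim\left(\frac{\delta m}{M_p}\right)^{B-3},\tag{1}
$$

which calls for $B=7$. This estimate covers only the modes above the compactification scale. The lighter modes were left to a second, conjectural cancellation.

Explicit models have so far established cancellation at one loop. They include the type II orbifolds of Kachru, Kumar and Silverstein (KKS) and their relatives [3–5], whose classification was taken up recently [6]. They also include Scherk–Schwarz models with equal numbers of massless bosons and fermions [7], and orientifolds in which different branes cancel one another [8]. The KKS model was conjectured to cancel at higher orders, but its two-loop integrand is nonzero [9], and ref. [6] leaves the two-loop question open for the newer models. Abel and Stewart have derived criteria for two-loop suppression in heterotic strings [10]. We know of no earlier four-dimensional string background for which both the two-loop cancellation and the surviving higher-order term have been derived.\*

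We give such a background here. It uses the one-loop mechanism of refs. [3,5] on a torus with sides $L_i=\pi/m_i$, both much longer than the string length. Its supermultiplets are split at tree level by $\delta m=m_2\le m_1$. Our results are the following.

(*i*) The one- and two-loop vacuum energies vanish to every order in the inverse radii, with all higher-derivative interactions included. For a torus of fixed shape it follows that

$$
\lambda=O\!\left(\delta m^8/M_p^4\right).\tag{2}
$$

(*ii*) This order is attained. For $m_1\gg m_2$ the three-loop term is

$$
\lambda=-\frac{43245\,\zeta(5)^2}{16\,\pi^{13}}\;\frac{m_1m_2^7}{M_p^4}\left[1+O\!\left(\frac{m_2}{m_1}\right)\right],\tag{3}
$$

where $M_p^{-2}=8\pi G$.

The suppression that BMQ sought from seven branes thus follows from two twists, with no separate assumption about low energies. Both results concern the large-radius expansion of string perturbation theory, which we compute in the low-energy effective theory. We describe the spectrum first and then the interactions.

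\* The scaling (2) has been advocated for broken maximal supergravity on power-counting grounds [11]. The same numerical combination appears with supersymmetric large extra dimensions [12], but there $\lambda$ is of the order of the fourth power of the bulk splitting.

## II. Duality Twists and the Macroscopic Perspective

Start from type II string theory on $T^4$ at the $D_4$ point of its moduli space. The massless fields form six-dimensional maximal supergravity. Their 256 states make up $\mathcal H_L\otimes\mathcal H_R$, where each factor contains eight bosons and eight fermions. The supercharges fall into four sets of eight, $Q_L^\pm$ and $Q_R^\pm$, labelled by worldsheet origin and six-dimensional chirality.

At this point of moduli space there is a symmetry $\sigma$ which reflects the four left-moving torus coordinates and their worldsheet partners [5]. We choose its action on spinors so that it fixes $Q_L^+$, and define

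$$
f=(-1)^{F_L},\qquad g=\sigma\,(-1)^{F_R}.\tag{4}
$$

These symmetries commute, and they square to one on the massless fields. They act on the supercharges with the following signs.

| | $Q_L^+$ | $Q_L^-$ | $Q_R^+,\ Q_R^-$ |
|---|---|---|---|
| $f$ | $-$ | $-$ | $+$ |
| $g$ | $+$ | $-$ | $-$ |
| $fg$ | $-$ | $+$ | $-$ |

Every element preserves some supercharges, but no supercharge is preserved by all of them.

Now compactify two more dimensions, with the twisted boundary conditions [13]

$$
\Phi(y_1+L_1,y_2)=f\,\Phi(y_1,y_2),\qquad \Phi(y_1,y_2+L_2)=g\,\Phi(y_1,y_2).\tag{5}
$$

This is a freely acting orbifold of $\mathbb R^2\times T^4$ by $\mathbb Z^2$. There is no level-matching obstruction, since $H^3(\mathbb Z^2,U(1))=0$. Every twisted sector winds a large circle and is heavy, so no tachyon or light gravitino arises there. In the language of BMQ, the two branch cuts in (5) play the role of tensionless branes with $B=2$.

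A field with eigenvalues $f=(-1)^{\chi_1}$ and $g=(-1)^{\chi_2}$ has its compact momenta in the set

$$
\Lambda_\chi=\{\,p:\ p_i\in m_i(2\mathbb Z+\chi_i)\,\},\qquad \Lambda_\chi=-\Lambda_\chi .\tag{6}
$$

The lightest modes of the eight gravitini therefore have masses $m_2$ (four of them), $m_1$ (two) and $(m_1^2+m_2^2)^{1/2}$ (two). Massless particles have $\chi=0$, and every supercharge changes $\chi$. Hence each superpartner of each massless particle has mass at least $\delta m=m_2$.

The one-loop energy nevertheless cancels. An element acting on $Q_L^\pm$ with signs $\epsilon_\pm$ has supertrace

$$
\operatorname{Str}_{\mathcal H_L}=4+4\epsilon_+\epsilon_--4\epsilon_+-4\epsilon_-=4(1-\epsilon_+)(1-\epsilon_-),
$$

and the same holds for $\mathcal H_R$. Since each row of the table contains a plus sign,

$$
\operatorname{Str}\theta=0\qquad\text{for }\theta=1,\ f,\ g,\ fg.\tag{7}
$$

Write $\gamma=(n_1L_1,n_2L_2)$, $\theta_\gamma=f^{n_1}g^{n_2}$ and $A=L_1L_2$. The method of images then gives

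$$
\lambda_{\rm 1\,loop}=-\frac{A}{\pi^3}\sum_{\gamma\ne0}\frac{\operatorname{Str}\theta_\gamma}{|\gamma|^6}=0.\tag{8}
$$

This holds for all values of the moduli that preserve $f$ and $g$. The remaining fields have no constant modes, so every one-loop tadpole vanishes.

The light bosons are thus cancelled by fermions which are not their superpartners. This is the sort of low-energy cancellation that BMQ required. No symmetry relates the interactions of these states, however, and so we must examine higher loops.

## III. Extended Supersymmetry and the Microscopic Picture

A two-loop graph can wind one loop around each circle. It then feels both twists and preserves no supersymmetry, so the selection rule of BMQ does not make it vanish. We shall see that it vanishes for other reasons.

As in ref. [2], $\lambda$ is the one-particle-irreducible (1PI) effective potential on flat four-dimensional space, at given values of the moduli. Reducible graphs vanish through three loops, because each of them contains a one-loop tadpole. Heavy strings that wind the torus, or propagate around it, contribute less than any power of $1/L_i$. The large-radius expansion is therefore given by the six-dimensional effective theory, for which we use three standard properties.

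*1. Covariant Feynman rules.* The rules are invariant under six-dimensional Lorentz transformations and under $f$ and $g$. Vertices are polynomial in the momenta, and in Feynman gauge every propagator, including those of the ghosts, is a polynomial divided by $p^2$. Since $g$ acts as a duality on two-forms, their self-dual and anti-self-dual parts must be treated as separate fields. Covariant formulations of this kind are given in ref. [14].

*2. The derivative expansion.* The leading action is ungauged two-derivative supergravity. Maximal supersymmetry allows no corrections to three-point amplitudes. After field redefinitions the higher-derivative terms therefore begin at fourth order in the fields, with $R^4$, its derivative descendants and their supersymmetric partners [15]. These quartic vertices are built from linearized field strengths.

*3. Dimensional reduction.* We evaluate numerators in six dimensions, and continue the number $d$ of noncompact dimensions in the remaining integrals. With the notation $\int_p^\chi=A^{-1}\sum_{\Lambda_\chi}\int d^dp/(2\pi)^d$, we have

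$$
\int_p^\chi(\text{polynomial in }p)=0,\qquad \int_p^\chi\frac{p_M}{p^2}=0 .\tag{9}
$$

The first identity is the usual rule for scaleless integrals. The second follows from $\Lambda_\chi=-\Lambda_\chi$, and so relies on the twists having order two.

### A. The Relevant Scales

Let $\kappa^2=8\pi G_6$, so that $M_p^2=A/\kappa^2$. Take $m_1\sim m_2\sim M_c$ for now, and hold the string coupling fixed. An $\ell$-loop graph whose vertices carry $k$ derivatives beyond those of supergravity contributes

$$
\delta\lambda\sim M_c^4\left(\frac{M_c}{M_p}\right)^{2(\ell-1)}\left(\frac{M_c}{M_s}\right)^{k},\tag{10}
$$

up to possible logarithms, where $M_s$ is the string scale. The quadratic action has no corrections, so (8) is the complete one-loop result. To prove (2) we must remove the terms with $\ell=2$.

### B. Cancellations in Two-Derivative Supergravity

There are two 1PI topologies at two loops, the sunset and the figure-eight. Fix the label $\chi$ of every line, and sum over all fields and indices with those labels. The projectors onto fixed $\chi$ commute with the Lorentz group. The numerator is therefore a Lorentz-invariant polynomial in two loop momenta, and the torus enters only through the range of summation. An $\epsilon$-tensor cannot appear with only two independent vectors. Since $\kappa$ is the only dimensionful coupling, the integrand is homogeneous of degree $-2$ in the momenta.

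For the sunset let $p_1+p_2+p_3=0$ and $x_i=p_i^2$. Every scalar product is a linear combination of the $x_i$, so the integrand is

$$
\kappa^2\,\frac{\sum_{i\le j}c_{ij}\,x_ix_j}{x_1x_2x_3},\tag{11}
$$

with constants $c_{ij}$. Any two of the three momenta range independently over their sets $\Lambda_\chi$.

A term with $i\ne j$ leaves a single propagator. The other loop is then scaleless, and the term vanishes. A term with $i=j$, say $i=3$, is

$$
\frac{x_3}{x_1x_2}=\frac1{x_1}+\frac1{x_2}+2\,\frac{p_1}{p_1^2}\cdot\frac{p_2}{p_2^2},\tag{12}
$$

and each of these three pieces vanishes by (9).

The figure-eight has denominator $x_1x_2$ and a numerator linear in $x_1$, $x_2$ and $p_1\cdot p_2$. It is a combination of the same three pieces, and it vanishes too.

Thus every two-loop 1PI graph of the two-derivative theory is zero. Reducing two-loop sum-integrals to products of one-loop ones is familiar from thermal gauge theory [16], where the product $\int p^{-2}\int q^{-2}$ survives. With gravitational couplings that product has the wrong dimension to appear. We have not used supersymmetry, and the argument holds equally in five dimensions.

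### C. Cancellations at Higher Derivatives

By property 2, the only two-loop graph containing a higher-derivative vertex is the figure-eight. Its value is minus the expectation value of the quartic Lagrangian in the free twisted theory.

To evaluate it, write each contraction as a sum over images $\gamma$ weighted by $\theta_\gamma$. The term with $\gamma=0$ is scaleless. The other terms are polynomials in derivatives acting on the massless scalar propagator $G(x)$ at $x=\gamma$. Since $\Box G=0$ there, we may set $p^2=0$ in these polynomials. The numerator of a field-strength propagator then becomes the sum over physical polarizations, and the vertex becomes its on-shell forward amplitude $\mathcal M(s)$, with $s=-2p\cdot q$.

There are three pairings of the four fields, giving a factor $3/4!=1/8$. The energy per unit higher-dimensional volume is therefore

$$
V=-\frac18\sum_{\gamma,\gamma'\ne0}\mathcal F_{\gamma\gamma'}(2\,\partial\cdot\partial')\;G(x)\,G(x')\Big|_{x=\gamma,\;x'=\gamma'},\tag{13}
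$$

$$
\mathcal F_{\gamma\gamma'}(s)=\operatorname{Str}\big[(\theta_\gamma\otimes\theta_{\gamma'})\,\mathcal M(s)\big].\tag{14}
$$

This is the twisted version of the relation between free energies and forward amplitudes [17]. As a check, take the Euler–Heisenberg interaction, for which $\mathcal F=44\alpha^2s^2/45m_e^4$. Equation (13) then gives the known thermal free energy $-22\pi^4\alpha^2T^8/30375\,m_e^4$ [18].

Supersymmetry now enters. For two massless particles with $s\neq0$, the 32 total supercharges generate a Clifford algebra whose irreducible module has dimension $2^{16}=256^2$. This module is the entire space of two-particle states with the given momenta. The forward contact amplitude commutes with the supercharges, so Schur's lemma gives $\mathcal M(s)=P(s)\,\mathbb 1$ for some polynomial $P$. Hence

$$
\mathcal F_{\gamma\gamma'}(s)=P(s)\,\operatorname{Str}\theta_\gamma\,\operatorname{Str}\theta_{\gamma'}=0 .\tag{15}
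$$

The two loops need not preserve a common supercharge, because their traces factorize.

This removes every term of (10) with $\ell=2$. The leading term is then $\ell=3$, $k=0$, and it carries no logarithm. An ultraviolet logarithm would require a six-derivative one-loop counterterm, which maximal supergravity does not have. An infrared logarithm would require a one-loop boson self-energy at zero momentum, which is excluded by gauge invariance and by the identical vanishing of (8). This establishes result (*i*).

### D. The First Surviving Contribution

To compute the three-loop term we take $m_1\gg m_2$ and integrate out the Kaluza–Klein modes of the short circle. What remains is five-dimensional supergravity with 16 supercharges and coupling $\kappa_5^2=\kappa^2/L_1=L_2/M_p^2$. Its states are the eight bosons of $\mathcal H_L$ tensored with $\mathcal H_R$. This theory is then compactified with the twist $g$.

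At order $\kappa^4$ there are three kinds of contribution.

1. Graphs with at most one light loop vanish. This follows from five-dimensional supersymmetry and from $\operatorname{Str}g^n=0$ on the light states.
2. Graphs with two light loops contain a vertex generated by one heavy loop. Two-derivative vertices give zero by Section III B. Four-derivative vertices give $\lambda\sim m_1m_2^7/M_p^4$, and each further derivative costs a factor $m_2/m_1$.
3. Graphs with three light loops give $\lambda\sim m_2^8/M_p^4$.

We therefore need only the four-derivative vertices.

Because $f$ leaves the right-movers untouched, these vertices follow from the one-loop formula of Bern, Boucher-Veronneau and Johansson (eq. (3.14) of ref. [19]). In our normalization it reads

$$
\mathcal M^{\rm 1\,loop}=\kappa_5^4\,K_R\,\mathcal A .\tag{16}
$$

Here $K_R$ is the kinematic factor of maximal super-Yang–Mills theory, equal to $s^2\mathbb 1$ in the forward direction. The factor $\mathcal A$ is the sum of the three colour-ordered one-loop amplitudes of the left-moving gauge theory.

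In this sum the graphs with attached trees cancel. What is left is the abelian light-by-light amplitude generated by $\frac12\operatorname{Str}\log$ of the kinetic operator, with charge $e^2=\frac12$ in the colour conventions of ref. [19]. The heavy states in the loop have masses $|j|m_1$ with $j\ne0$. There are eight bosons for each even $j$ and eight fermions for each odd $j$.

The heavy contribution to $\mathcal A$ is analytic at low momenta. It therefore adds no poles to (16), which shows that the cubic couplings are uncorrected. Since $K_R$ already supplies four derivatives, we need $\mathcal A$ only at zero momentum. There gauge invariance removes the five-dimensional vector polarizations, and five scalars remain: $\phi_0$ along the short circle and $\vec\phi$ along $T^4$. Their amplitude is $\mathcal A_{IJKL}=-\partial_I\partial_J\partial_K\partial_LU|_{\phi=0}$, where

$$
U=4\sum_{j\ne0}(-1)^j\int\!\frac{d^5k}{(2\pi)^5}\log(k^2+r_j^2)=\frac1{15\pi^2}\sum_{j\ne0}(-1)^j\,r_j^5,\tag{17}
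$$

and $r_j^2=(jm_1+e\phi_0)^2+e^2\vec\phi^{\,2}$.

Now form the trace (14) with $\theta=g^n$ and $\theta'=g^{n'}$. If $n$ or $n'$ is even, the supertrace over $\mathcal H_R$ vanishes. If both are odd, each copy of $\mathcal H_R$ gives 16, while $\phi_0$ and $\vec\phi$ are weighted by $+1$ and $-1$ respectively. Thus

$$
\mathcal F(s)=-256\,\kappa_5^4\,s^2\,(\partial_0^2-\vec\nabla^2)^2\,U\big|_{\phi=0}.\tag{18}
$$

At $\phi=0$ the derivatives are

$$
\partial_0^4\,r_j^5=\partial_0^2\vec\nabla^2r_j^5=120\,e^4|j|m_1,\qquad (\vec\nabla^2)^2\,r_j^5=360\,e^4|j|m_1 .
$$

The operator in (18) therefore gives $240\,e^4|j|m_1=60|j|m_1$. Continuation in the dimension sets $\sum_{j\ne0}(-1)^j|j|=-\frac12$, and so

$$
\mathcal F(s)=\frac{512\,m_1}{\pi^2}\,\kappa_5^4\,s^2 .\tag{19}
$$

Unitarity gives an independent check on the sign and normalization of (19). Sum the squared four-point tree amplitude of maximal supergravity over all states, with a twist $\theta_i$ on leg $i$. The Grassmann sum factorizes over the eight four-dimensional supercharges [20], and gives

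$$
\frac{\kappa_5^4}{(stu)^2}\prod_{a=1}^{8}\Big(\sum_{i=1}^4\epsilon_a(\theta_i)\,p_i\Big)^2,\tag{20}
$$

where the $\epsilon_a$ are the signs in the table. A factor vanishes whenever three of its signs agree, so the four twists must be distinct. With $(g,fg)$ on the external pair and $(1,f)$ on the internal pair, (20) equals $2^{16}\kappa_5^4s^2$.

Projecting the external states onto $f=1$ and the internal ones onto level $j$ multiplies this by $\frac14(-1)^j$. The result is the cut of a scalar bubble, whose value at zero momentum is $-|j|m_1/16\pi^2$. Adding the $s$- and $u$-channel bubbles, each with symmetry factor $\frac12$, and summing over $j$ reproduces (19).

It remains to insert (19) into (13). In five dimensions $G=1/(8\pi^2|x|^3)$, so

$$
\partial_\mu\partial_\nu G=\frac{3}{8\pi^2|x|^5}\,(5\hat x_\mu\hat x_\nu-\delta_{\mu\nu}).
$$

The tensor in brackets has square 20, and $\sum_{n\ \rm odd}|n|^{-5}=\frac{31}{16}\zeta(5)$. Therefore

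$$
\lambda=L_2V=-\frac{L_2}{8}\cdot\frac{512\,m_1\kappa_5^4}{\pi^2}\cdot4\cdot20\left(\frac{3}{8\pi^2}\right)^2\left(\frac{31\,\zeta(5)}{16}\right)^2\frac1{L_2^{10}} .\tag{21}
$$

Substituting $\kappa_5^2=L_2/M_p^2$ and $L_2=\pi/m_2$ gives (3). This establishes result (*ii*).

### E. Numerology

The coefficient in (3) is $-1.0\times10^{-3}$. As an illustration take $m_1=10\,m_2$. Then $|\lambda|\simeq(3\times10^{-3}\,{\rm eV})^4$, the value used in ref. [2], corresponds to $m_2\simeq5$ TeV. The six-dimensional Planck scale is then $\kappa^{-1/2}\sim10^{11}$ GeV, close to the intermediate string scale favoured there.

Counting half-BPS branes in (1) could not have produced this suppression. A brane that respects four-dimensional Poincaré invariance preserves a complex subspace of the $N\le8$ supercharges. If it is at most half-BPS, this subspace has dimension at most four. In a minimal collection that breaks all supersymmetry, each further brane must lower the dimension of the common subspace, since otherwise it could be omitted. Hence $B\le5$, and (1) gives at best $(\delta m/M_p)^2$.

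## IV. Discussion

We have exhibited a string background in which $\lambda/\delta m^4$ is of order $(\delta m/M_p)^4$. Partial supersymmetry breaking removes the one-loop term. Lorentz invariance and the order-two twists remove the two-derivative two-loop term. Maximal supersymmetry of the local interactions removes the remaining two-loop terms. Apart from the choice of large radii, no continuous parameter is tuned.

We close with four remarks.

1. The nonzero two-loop integrands of ref. [9] do not conflict with our result. They were found for different orbifolds, whereas we treat the integrated amplitude at large radius and allow exponentially small terms. Equation (3) also shows that one- and two-loop cancellation in models of the KKS type need not persist to all orders.

2. Section III B applies to any ungauged two-derivative theory of massless fields with order-two internal twists. It therefore removes the usual $m_{3/2}^6/M_p^2$ term from every such model whose one-loop potential vanishes identically. With less supersymmetry, (13) gives the condition that the quartic higher-derivative couplings must then satisfy.

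3. The bound (2) holds for any fixed ratio $L_1/L_2$. We have computed its coefficient only in the limit $m_1\gg m_2$.

4. This is not a solution of the cosmological constant problem. The energy (3) is negative. The radii and the dilaton are not stabilized, and we treat them as given, as BMQ treat the compactification scale. The split multiplets live in the bulk, and there is no observable brane. Light matter with order-one gauge couplings would introduce two-loop graphs to which Section III B does not apply. Adding such a sector while keeping the suppression is the main open problem.
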